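\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=0.8in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\def\F{{\mathcal F}}
\def\U{{\mathcal U}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Assouad-Nagata dimension of minor-closed metrics\\ without the structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu determined the Assouad-Nagata dimension of every minor-closed family of weighted graphs: it is at most 2 when a finite graph is excluded, and at most 1 when a finite planar graph is excluded.
His proof and the independent proof by Distel both rest on the Graph Minor Structure Theorem.
We give a short proof that avoids it.
One elementary induction yields dimension at most 2 for $K_{h+1}$-minor free weighted graphs and at most 1 for weighted graphs of tree-width less than $h$, with the explicit control function $r \mapsto 2^{O(h^3)}r$.
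\end{abstract}

\section{Introduction} \label{sec:intro}

Gromov's asymptotic dimension \cite{g} counts the colors needed to cut a metric space into bounded pieces so that pieces of the same color are far apart.
Assouad-Nagata dimension \cite{a} asks in addition that the size of the pieces be proportional to their separation.
Background on both notions can be found in \cite{bd,ls}.

Formally, let $X$ be a pseudometric space, in which we allow infinite distances, and let $n \geq 0$ be an integer.
We call $f:{\mathbb R}^+ \to {\mathbb R}^+$ an \emph{$n$-dimensional control function} of $X$ if, for each $r>0$, one can cover $X$ by the members of $n+1$ families $\U_1,\dots,\U_{n+1}$ so that
\begin{itemize}
\item every member has diameter at most $f(r)$, and
\item points taken from two different members of the same family have distance greater than $r$.
\end{itemize}
The \emph{Assouad-Nagata dimension} of a class of spaces is the least $n$ for which a single linear function $r \mapsto \nu r$ is an $n$-dimensional control function of every space in the class.
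It is infinite if there is no such $n$.

Our spaces come from \emph{weighted graphs}: loopless graphs, possibly infinite and possibly with parallel edges, in which each edge has a positive real weight.
The \emph{length} of a path is the total weight of its edges, and the \emph{distance} between two vertices is the infimum of the lengths of the paths joining them.

\subsection{Minor-closed metrics}

A family $\F$ of weighted graphs is \emph{minor-closed} if it contains, with all possible weights, every graph obtained from one of its members by deleting vertices and edges and contracting edges.
The purpose of this paper is to give a simple proof of the following theorem.

\begin{theorem}[Liu {\cite[Theorem 1.2]{l}}] \label{main}
The Assouad-Nagata dimension of a minor-closed family $\F$ of weighted graphs equals
\begin{enumerate}
\item $0$ if $\F$ omits some finite path,
\item $1$ if $\F$ contains all finite paths but omits some finite planar graph,
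\item $2$ if $\F$ contains all finite planar graphs but omits some finite graph, and
\item $\infty$ if $\F$ contains all finite graphs.
\end{enumerate}
\end{theorem}

The difficulty lies in the upper bounds in Statements 2 and 3.
For unweighted graphs, Ostrovskii and Rosenthal \cite{or} gave a bound exponential in the order of the excluded minor, and Bonamy et al.\ \cite{bbeglps} obtained the bounds 1 and 2 for asymptotic dimension.
The bounds for Assouad-Nagata dimension are due to Liu \cite{l} and, independently, Distel \cite{d}.
We prove them in the following explicit form.

\begin{theorem} \label{explicit}
Let $h$ be a positive integer, let $\nu=(12h \cdot 7^{h^2})^{h+1}$, and let $G$ be a finite weighted graph.
\begin{enumerate}
\item If $G$ is $K_{h+1}$-minor free, then $r \mapsto \nu r$ is a $2$-dimensional control function of $G$.
\item If $G$ has tree-width less than $h$, then $r \mapsto \nu r$ is a $1$-dimensional control function of $G$.
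\end{enumerate}
\end{theorem}

The proof of Theorem \ref{explicit} quotes no earlier result.
To deduce Theorem \ref{main} we use compactness for infinite graphs, the Grid Minor Theorem to pass from an excluded planar graph to bounded tree-width, and the Hex Theorem for the lower bounds.

\subsection{Applications}

Consequences of the bound 2 now follow without the structure theorem of Robertson and Seymour \cite{rs16}.
One example is the theorem of Liu and Oum \cite{lo} that graphs of bounded maximum degree with an excluded minor are 3-colorable with monochromatic components of bounded size: apply Theorem \ref{explicit} with unit weights and $r=1$.
Another is the existence of tree covers with three trees and constant stretch, which Le, Pham, Than and Tran \cite{lptt} derived from Theorem \ref{main}.

\subsection{Remarks}

Both \cite{l} and \cite{d} use the structure theorem to split a graph into nearly embeddable pieces, color the pieces, and glue the colorings along a tree.
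To color the pieces, Liu combines tree-decompositions of embedded graphs with a Hurewicz type theorem and a second gluing argument.
Distel starts from the theorem of \cite{bbeglps} on weighted graphs of bounded genus and then adds the vortices.
Our proof needs none of these ingredients, and surfaces play no role in it.

Esperet and Giocanti \cite{eg} found a simple proof in the special case of finitely generated minor-excluded groups.
For the more general problem of excluding a fat minor $H$, bounds depending on $H$ appear in \cite{himw} for planar $H$ and in \cite{w} for all $H$.
The latter paper also announces a follow-up that lowers its bound to 2 by a further dimension reduction argument.
We have not seen that argument.

Several ideas below come from earlier work.
Building a clique minor out of shortest paths goes back to Andreae \cite{an}; see also \cite{ast,aggnt}.
Enlarging the surviving branch sets whenever one is discarded is the idea behind the buffered cop decompositions of Chang, Conroy, Le, Milenkovi\'c, Solomon and Than \cite{cclmst}, and the frames in Section \ref{sec:frames} are a stripped-down version of their construction.
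Those decompositions were used in \cite{f,cf} to obtain sparse covers whose multiplicity depends on $h$.
Lemma \ref{patch} is the usual argument for finite union theorems \cite{bd,ls}, and is close to the rerouting lemma in \cite{d}.
Layers of different colors are used to block monochromatic paths in \cite{bbeglps,d,l}, where they surround a bounded number of balls.
Our contribution is the induction in Lemma \ref{key}, which builds such barriers around geodesics and keeps the number of colors at three.

\subsection{Proof sketch}

Suppose that $G$ is $K_{h+1}$-minor free and that $r=1$.
We keep a list $X_1,\dots,X_k$ of branch sets of a clique minor, together with a connected set $C$ that remains to be colored.
If $C$ is adjacent to all branch sets, then we append a new one made of shortest paths of $G[C]$.
Otherwise we discard a branch set $X_j$ that is not adjacent to $C$, and the sets after it grow into $C$ by distance 3.
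A set grows only when its index drops, so it stays close to its shortest paths.
It follows that the union of the branch sets is one-dimensional: two colors suffice for it at every scale at least 1.

We show by induction that a monochromatic piece of $C$ that comes close to $X_i$ has diameter at most $\nu_i$, where $\nu_1 \gg \nu_2 \gg \dots \gg \nu_h$.
When $X_j$ is discarded, the later sets move forward in the list, and the bounds that induction provides for them are too weak.
This is repaired in the region into which they grow.
Three consecutive layers around them are colored with $\{1,3\}$, $\{2,3\}$ and $\{1,2\}$, and no monochromatic piece can cross all three.
For bounded tree-width, single vertices replace the shortest paths and color 3 is not needed.

\subsection{Organization of this paper}

Section \ref{sec:basic} translates the problem into one about colorings.
Section \ref{sec:geodesics} colors neighborhoods of geodesics.
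Section \ref{sec:frames} introduces frames and the two operations on them.
Theorem \ref{explicit} is proved in Section \ref{sec:coloring}, and Theorem \ref{main} in Section \ref{sec:families}.
Section \ref{sec:concluding} contains a question.

\section{Basic terminologies} \label{sec:basic}

Let $G$ be a weighted graph.
We write $[k]=\{1,\dots,k\}$, and an \emph{$m$-coloring} of a set is a function from it to $[m]$.
A set of vertices is \emph{connected} if it is nonempty and induces a connected subgraph.
Two disjoint sets are \emph{adjacent} if an edge joins them.
A \emph{geodesic} is a path that is a shortest path between its ends; it may have just one vertex.
We treat paths and sequences of vertices as sets of vertices when convenient.

For $W \subseteq V(G)$, let $\dist_W$ be the distance in the induced subgraph $G[W]$.
The distance to the empty set is infinite.
For $S \subseteq W$, let
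$$N_W^{\leq r}[S]=\{v \in W: \dist_W(v,S) \leq r\} \qquad \text{and} \qquad \diam_W(S)=\sup_{u,v \in S}\dist_W(u,v),$$
with $\diam_W(\emptyset)=0$.
We will often use that if $W' \subseteq W$, then $\dist_W \leq \dist_{W'}$ on $W'$.
In particular, a geodesic of $G[W]$ that lies in $W'$ is a geodesic of $G[W']$.

A \emph{$(W,r)$-chain} is a finite sequence of vertices of $W$ in which any two consecutive terms $u,v$ satisfy $\dist_W(u,v) \leq r$.
A \emph{subchain} is a nonempty string of consecutive terms.
A chain is \emph{monochromatic} if all its terms are colored and have the same color.

\begin{lemma} \label{equiv}
A function $f$ is an $(m-1)$-dimensional control function of $G$ if and only if, for every $r>0$, there is an $m$-coloring of $V(G)$ in which every monochromatic $(V(G),r)$-chain has diameter at most $f(r)$.
\end{lemma}

\begin{proof}
Given the coloring, call two vertices equivalent if a monochromatic $(V(G),r)$-chain contains both, and let $\U_i$ consist of the equivalence classes of color $i$.
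Given the families, color each vertex with some $i$ such that a member of $\U_i$ contains it.
Then every monochromatic $(V(G),r)$-chain stays in one member.
\end{proof}

\begin{lemma} \label{patch}
Let $P$ be a $(W,r)$-chain, let $A \subseteq W$, and let $b \geq 0$.
Suppose that $\diam_W(Q) \leq b$ for every maximal subchain $Q$ of $P$ that avoids $A$.
Then the terms of $P$ that lie in $A$ form a $(W,b+2r)$-chain $P_A$, and
$$\diam_W(P) \leq \diam_W(P_A)+2(b+r).$$
\end{lemma}

\begin{proof}
This is clear if $P$ avoids $A$.
Otherwise, consecutive terms of $P_A$ are either consecutive in $P$ or separated by one such subchain $Q$, so their distance is at most $b+2r$.
Likewise, every term of $P$ is within distance $b+r$ of a term of $P_A$.
\end{proof}

A \emph{tree-decomposition} of a finite graph $G$ assigns a set of vertices, called a \emph{bag}, to each node of a tree, so that the ends of each edge share a bag and the nodes whose bags contain any given vertex form a nonempty subtree.
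Consequently, the nodes whose bags meet a given connected set form a subtree.
The \emph{tree-width} of $G$ is less than $h$ if $G$ has a tree-decomposition with all bags of size at most $h$.

In Sections \ref{sec:geodesics}--\ref{sec:coloring}, the weighted graph $G$ is finite.

\section{Neighborhoods of geodesics} \label{sec:geodesics}

A neighborhood of a geodesic can be colored with two colors in alternating stripes.
The next lemma extends this to several paths, each of which is only required to be a geodesic after some vertices near the earlier paths are deleted.

\begin{lemma} \label{geodesics}
Let $W \subseteq V(G)$ and $r>0$.
Let $P_1,\dots,P_q$ be paths such that each $P_i$ is a geodesic of $G[W-Z_i]$ for some $Z_i \subseteq N_W^{\leq r}[P_1 \cup \dots \cup P_{i-1}]$.
Then $N_W^{\leq r}[P_1 \cup \dots \cup P_q]$ has a $2$-coloring in which every monochromatic $(W,r)$-chain $P$ satisfies $\diam_W(P) \leq 2(7^q-1)r$.
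If every $P_i$ has only one vertex, then one color suffices.
\end{lemma}

\begin{proof}
We use induction on $q$, the case $q=0$ being trivial.
Let
$$A=N_W^{\leq 7r}[P_1 \cup \dots \cup P_{q-1}] \qquad \text{and} \qquad B=N_W^{\leq r}[P_q]-A.$$
It suffices to color $A \cup B$.
Color $A$ by the induction hypothesis, with $7r$ in place of $r$.

For $v \in B$, choose a vertex $p(v)$ of $P_q$ with $\dist_W(v,p(v)) \leq r$, and let $\pi(v)$ be the length of the subpath of $P_q$ from its first vertex to $p(v)$.
Give $v$ color 1 if $\lfloor \pi(v)/(3r) \rfloor$ is even and color 2 otherwise.
If all the paths have one vertex, then only color 1 is used.

A path of length at most $r$ in $G[W]$ that starts in $B$ avoids $Z_q$, since otherwise its first vertex would be in $A$.
So if $u,v \in B$ and $\dist_W(u,v) \leq r$, then $G[W-Z_q]$ contains a walk of length at most $3r$ from $p(u)$ through $u$ and $v$ to $p(v)$.
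As $P_q$ is a geodesic of this graph, $|\pi(u)-\pi(v)| \leq 3r$.
Hence $\lfloor \pi/(3r) \rfloor$ is constant on every monochromatic $(W,r)$-chain $Q \subseteq B$, and so $\diam_W(Q) \leq r+3r+r=5r$.

Now let $P$ be any monochromatic $(W,r)$-chain.
By Lemma \ref{patch} with $b=5r$, its terms in $A$ form a monochromatic $(W,7r)$-chain, and
\[ \diam_W(P) \leq 2(7^{q-1}-1) \cdot 7r+12r=2(7^q-1)r. \qedhere \]
\end{proof}

\section{Frames} \label{sec:frames}

We treat both statements of Theorem \ref{explicit} together.
In this section and the next, we fix a positive integer $h$ and one of the following two settings, where $m$ is the number of available colors.
\begin{itemize}
\item[(M)] $G$ is $K_{h+1}$-minor free, and $m=3$.
\item[(T)] $G$ has a fixed tree-decomposition with bags of size at most $h$, and $m=2$.
We choose a root of the tree.
The \emph{depth} of a node is its distance from the root, and the \emph{depth} of a vertex of $G$ is the least depth of a node whose bag contains it.
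\end{itemize}

A \emph{frame} is a sequence $(X_1,\dots,X_k;C)$ of pairwise disjoint subsets of $V(G)$, with $0 \leq k \leq h$, in which each $X_i$ is connected and has a subset $S_i$, called its \emph{core}, such that the following hold.
\begin{itemize}
\item[(F1)] $S_i$ is a union of at most $h$ geodesics of $G[X_i \cup \dots \cup X_k \cup C]$.
\item[(F2)] $\dist_{X_i}(v,S_i) \leq 3(h-i)$ for every $v \in X_i$.
\item[(F3)] In setting (M), the sets $X_1,\dots,X_k$ are pairwise adjacent.
In setting (T), each $S_i$ consists of one vertex, whose depth is at most the depth of every vertex of $C$.
\end{itemize}
The \emph{support} of the frame is $X_1 \cup \dots \cup X_k \cup C$.
Note that a frame remains a frame when $C$ is replaced by a subset.

We first show that the vertices near $X_1,\dots,X_k$ can be colored with one color to spare.
Let $$a=6h \cdot 7^{h^2}.$$

\begin{lemma} \label{thin}
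Let $(X_1,\dots,X_k;C)$ be a frame with support $W$, and let $r \geq 1$.
Then $N_W^{\leq 1}[X_1 \cup \dots \cup X_k]$ has an $(m-1)$-coloring in which every monochromatic $(W,r)$-chain $P$ satisfies $\diam_W(P) \leq ar$.
\end{lemma}

\begin{proof}
List the geodesics forming $S_1$, then those forming $S_2$, and so on.
The list has at most $h^2$ paths, and in setting (T) each has one vertex.
The paths forming $S_i$ are geodesics of $G[W-(X_1 \cup \dots \cup X_{i-1})]$ by (F1), and the deleted vertices are within distance $3h$ of earlier paths by (F2).
Also by (F2), the set to be colored is contained in $N_W^{\leq 3h}[S_1 \cup \dots \cup S_k]$.
So the statement follows from Lemma \ref{geodesics} with $3hr$ in place of $r$.
\end{proof}

The next two lemmas add a set to a frame and discard a set from a frame.

\begin{lemma} \label{add}
Let $(X_1,\dots,X_k;C)$ be a frame in which $C$ is connected and adjacent to every $X_i$.
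Then $k<h$, and there is a nonempty set $Y \subseteq C$ such that $(X_1,\dots,X_k,Y;C-Y)$ is a frame.
\end{lemma}

\begin{proof}
In setting (M), contracting $X_1,\dots,X_k,C$ yields a $K_{k+1}$ minor, so $k<h$.
Choose $x \in C$ and, for each $i \in [k]$, a geodesic of $G[C]$ from $x$ to a vertex with a neighbor in $X_i$.
Let $Y$ consist of $x$ and the vertices of these geodesics.

In setting (T), let $x$ be a vertex of $C$ of least depth, and let $Y=\{x\}$.
The nodes whose bags meet $C$ form a subtree, and the bag at its top node $t$ contains $x$.
For $i \in [k]$, consider the subtree of nodes whose bags meet $X_i$.
It contains $t$ or a descendant of $t$ because $X_i$ is adjacent to $C$, and it contains a node no deeper than $t$ by (F3).
So it contains $t$.
Thus the bag at $t$ meets all of $X_1,\dots,X_k,C$, and $k<h$.

In both settings, (F1)--(F3) hold when the old cores are kept and $Y$ is its own core.
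\end{proof}

\begin{lemma} \label{discard}
Let $(X_1,\dots,X_k;C)$ be a frame, and let $j \in [k]$.
Let $Z=X_{j+1} \cup \dots \cup X_k$ and $Y=\{v \in C: \dist_{C \cup Z}(v,Z) \leq 3\}$.
Then $Y$ can be partitioned into possibly empty sets $Y_{j+1},\dots,Y_k$ such that
$$(X_1,\dots,X_{j-1},\ X_{j+1} \cup Y_{j+1},\dots,X_k \cup Y_k;\ C-Y)$$
is a frame.
\end{lemma}

\begin{proof}
Take a shortest-path forest in $G[C \cup Z]$ whose roots are the vertices of $Z$, and put $v \in Y$ into $Y_i$ if its root lies in $X_i$.
The forest path from $v$ to its root then lies in $X_i \cup Y_i$ and has length at most 3.
So $X_i \cup Y_i$ is connected, and we keep $S_i$ as its core.
Condition (F2) holds because each set that has grown has also had its index lowered by one.
For each remaining core, the graph in (F1) has only lost vertices, none of them in that core, so (F1) holds.
Condition (F3) is inherited.
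\end{proof}

\section{Coloring along frames} \label{sec:coloring}

For $0 \leq i \leq h$, let $\nu_i=(2a)^{h+1-i}$.
Then $\nu_0>\nu_1>\dots>\nu_h>a \geq 42$, and so
\begin{equation} \label{eq:nu}
a(\nu_j+2)+2(\nu_j+1) \leq 2a\nu_j=\nu_{j-1} \qquad \text{for every } j \in [h].
\end{equation}
Given a frame $(X_1,\dots,X_k;C)$, we say that a chain $P \subseteq C$ \emph{sees} $X_i$ if there is a path of length at most 2 from a term of $P$ to $X_i$, all of whose vertices except the last are in $C$.

\begin{lemma} \label{key}
For every frame $F=(X_1,\dots,X_k;C)$ with support $W$, there is an $m$-coloring $c$ of $C$ such that every monochromatic $(C,1)$-chain $P$ satisfies
\begin{enumerate}
\item $\diam_W(P) \leq \nu_0$, and
\item $\diam_W(P) \leq \nu_i$ whenever $P$ sees $X_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $2|C|+k$.
There is nothing to prove if $C=\emptyset$.
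If $G[C]$ is disconnected, then we apply the induction hypothesis to $(X_1,\dots,X_k;C_0)$ for each component $C_0$.
This suffices, since every $(C,1)$-chain is a $(C_0,1)$-chain for some $C_0$ and sees the same sets in both frames.
So we may assume that $C$ is connected.

We define an index $j \in [h]$, a set $Y \subseteq C$, and a frame $F'=(X'_1,\dots,X'_{k'};C-Y)$ as follows.
\begin{itemize}
\item If $C$ is adjacent to every $X_i$, then let $j=k+1$, and take $Y$ and $F'$ from Lemma \ref{add}.
\item Otherwise, choose $j$ so that $X_j$ is not adjacent to $C$, and take $Y$ and $F'$ from Lemma \ref{discard}.
\end{itemize}
Let $W'$ be the support of $F'$.
In both cases,
$$C \subseteq W' \subseteq W, \qquad X'_i=X_i \text{ for } i<j, \qquad Y \subseteq X'_j \cup \dots \cup X'_{k'}.$$
In particular, every $(C,1)$-chain is a $(W',1)$-chain, and it is enough to prove Statements 1 and 2 with $\diam_{W'}$ in place of $\diam_W$.
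Since $2|C-Y|+k'<2|C|+k$, the induction hypothesis for $F'$ provides a coloring $c'$ of $C-Y$.

Let $R=N_C^{\leq 1}[Y]-Y$.
Applying Lemma \ref{thin} to $F'$, once with $r=1$ and once with $r=\nu_j+2$, we obtain
\begin{itemize}
\item $\alpha: Y \to \{2,\dots,m\}$ such that $\diam_{W'}(Q) \leq a$ for every $\alpha$-monochromatic $(W',1)$-chain $Q$, and
\item $\beta: R \to [m-1]$ such that $\diam_{W'}(Q) \leq a(\nu_j+2)$ for every $\beta$-monochromatic $(W',\nu_j+2)$-chain $Q$.
\end{itemize}
Let $Z=X_{j+1} \cup \dots \cup X_k$, which is empty if $j \geq k$, and let $g(v)=\dist_{C \cup Z}(v,Z)$ for $v \in C$.
Define
$$c(v)=\begin{cases}
1 & \text{if $v \in Y$, $\alpha(v)=2$ and $g(v) \leq 2$,} \\
\alpha(v) & \text{for all other $v \in Y$,} \\
\beta(v) & \text{if $v \in R$,} \\
c'(v) & \text{if $v \in C-(Y \cup R)$.}
\end{cases}$$
Every $c$-monochromatic $(C,1)$-chain $Q$ has the following two properties.
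\begin{itemize}
\item[(i)] If $Q \subseteq Y$, then $\diam_{W'}(Q) \leq a$.
Indeed, $c$ determines $\alpha$ on $Y$, so $Q$ is $\alpha$-monochromatic.
\item[(ii)] If $Q$ avoids $Y \cup R$, then $Q$ is a $c'$-monochromatic $(C-Y,1)$-chain.
Indeed, a path of length at most 1 in $G[C]$ that starts outside $Y \cup R$ avoids $Y$.
\end{itemize}
Let $P$ be a $c$-monochromatic $(C,1)$-chain.

\medskip

\noindent{\bf Claim 1:} If $P$ sees $X_i$ in $F$ for some $i \geq j$, then $\diam_{W'}(P) \leq a$.

\noindent{\bf Proof of Claim 1:}
Here $j \leq k$, so $X_j$ is not adjacent to $C$ and $Y=\{v \in C: g(v) \leq 3\}$.
Hence $i>j$, and $P$ has a term $u$ with $g(u) \leq 2$.
Suppose that $P \not\subseteq Y$.
Since $u \in Y$, the chain $P$ has consecutive terms $v \in Y$ and $w \notin Y$, in some order.
Then $w \in R$ and $g(v) \geq g(w)-1>2$.
By the definition of $c$,
$$c(u) \neq 2, \qquad c(v) \neq 1, \qquad c(w) \neq 3.$$
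This is impossible because $P$ is monochromatic.
So $P \subseteq Y$, and (i) applies.
$\Box$

\medskip

\noindent{\bf Claim 2:} If $\dist_C(P,Y) \leq 2$, then $\diam_{W'}(P) \leq \nu_{j-1}$.

\noindent{\bf Proof of Claim 2:}
Let $Q$ be a maximal subchain of $P$ that avoids $R$.
Either $Q=P$ or some term of $Q$ is next to a term of $P$ in $R$, so $\dist_C(Q,Y) \leq 2$.
By the definition of $R$, either $Q \subseteq Y$ or $Q$ avoids $Y \cup R$.
In the first case, $\diam_{W'}(Q) \leq a \leq \nu_j$ by (i).
In the second case, a shortest path in $G[C]$ from $Q$ to $Y$ shows that $Q$ sees $X'_i$ in $F'$ for some $i \geq j$.
Then $\diam_{W'}(Q) \leq \nu_i \leq \nu_j$ by (ii) and the choice of $c'$.

So Lemma \ref{patch} applies in $W'$ with $A=R$, $r=1$ and $b=\nu_j$.
The terms of $P$ in $R$ form a $\beta$-monochromatic $(W',\nu_j+2)$-chain, and hence $\diam_{W'}(P) \leq a(\nu_j+2)+2(\nu_j+1) \leq \nu_{j-1}$ by \eqref{eq:nu}.
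$\Box$

\medskip

By Claim 1, we may assume that $P$ sees no $X_i$ with $i \geq j$.
Then every bound required of $P$ is at least $\nu_{j-1}$, so by Claim 2 we may assume that $\dist_C(P,Y)>2$.
Now $P$ is a $c'$-monochromatic $(C-Y,1)$-chain by (ii).
Moreover, if $P$ sees $X_i$ in $F$, then the path witnessing this avoids $Y$, so $P$ sees $X'_i=X_i$ in $F'$.
Both statements for $P$ therefore follow from the choice of $c'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Let $r>0$, and divide all weights by $r$.
Apply Lemma \ref{key} to the frame with $k=0$ and $C=V(G)$, in setting (M) for Statement 1 and in setting (T) for Statement 2.
In terms of the original weights, we obtain an $m$-coloring of $V(G)$ in which every monochromatic $(V(G),r)$-chain has diameter at most $\nu_0r=\nu r$.
Lemma \ref{equiv} completes the proof.
\end{proof}

\section{Assouad-Nagata dimension of minor-closed families} \label{sec:families}

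The remaining steps are standard.
We begin with the passage to infinite graphs; compare \cite[Theorem A.2]{bbeglps} and \cite{d}.

\begin{lemma} \label{compact}
If $r \mapsto \nu r$ is an $(m-1)$-dimensional control function of every finite subgraph of a weighted graph $G$, then $r \mapsto 2\nu r$ is an $(m-1)$-dimensional control function of $G$.
\end{lemma}

\begin{proof}
Fix $r>0$, and call a $(V(G),r)$-chain \emph{long} if its diameter exceeds $2\nu r$.
By Lemma \ref{equiv}, we need an $m$-coloring with no monochromatic long chain.
The colorings in which a given chain is not monochromatic form a closed subset of the compact space $[m]^{V(G)}$.
So it suffices to handle finitely many long chains at a time.

Choose a finite subgraph $G'$ that contains their terms and a path of length at most $2r$ between each two consecutive terms.
Color $G'$ by Lemma \ref{equiv} at scale $2r$, and color the other vertices arbitrarily.
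Distances in $G'$ are at least those in $G$, so none of the given chains is monochromatic.
\end{proof}

We also use two classical theorems.

\begin{theorem}[Grid Minor Theorem \cite{rs5}] \label{grid}
For every finite planar graph $H$, there is an integer $h$ such that every finite $H$-minor free graph has tree-width less than $h$.
\end{theorem}

\begin{theorem}[Hex Theorem \cite{gale}] \label{hex}
For all positive integers $d,N$ and every $d$-coloring of $[N]^d$, there is a monochromatic sequence of points that joins two opposite faces of $[N]^d$ and in which consecutive points differ by at most $1$ in each coordinate.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We first prove the upper bounds.
Suppose that $\F$ omits a finite graph $H$.
Then all finite subgraphs of members of $\F$ are $H$-minor free.
Since $H$ is a minor of $K_{h+1}$ for some positive integer $h$, Statement 1 of Theorem \ref{explicit} and Lemma \ref{compact} show that $\F$ has dimension at most 2.
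If $H$ is planar, then Theorem \ref{grid} allows us to use Statement 2 instead, and the dimension is at most 1.

Suppose that $H$ is a path on $p$ vertices, and let $G \in \F$.
Any two terms of a $(V(G),r)$-chain are joined by a walk, and hence by a path, whose edges have weight at most $2r$.
That path has fewer than $p$ edges, so the chain has diameter at most $2pr$.
By Lemma \ref{equiv} with $m=1$, the dimension is 0.

For the lower bounds, consider the grid graph on $[N]^d$ with unit weights.
By Theorem \ref{hex}, each of its $d$-colorings has a monochromatic $([N]^d,d)$-chain of diameter at least $N-1$.
By Lemma \ref{equiv}, a family containing these graphs for all $N$ has dimension at least $d$.
They are paths for $d=1$, planar for $d=2$, and finite for every $d$.
This gives the lower bounds in Statements 2, 3 and 4.
\end{proof}

\section{Concluding remarks} \label{sec:concluding}

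In the proof of Theorem \ref{explicit}, the excluded minor and the size of the bags are each used once, to show that $k<h$ in Lemma \ref{add}.
The constant $\nu$ is exponential for two reasons: Lemma \ref{geodesics} loses a constant factor for each geodesic, and Lemma \ref{key} loses a factor $2a$ for each index.
We have not tried to optimize it, and we do not know the answer to the following question.

\begin{question}
Is there a polynomial $p$ such that, for every $h$, the function $r \mapsto p(h)r$ is a $2$-dimensional control function of every $K_{h+1}$-minor free weighted graph?
\end{question}

\end{document}
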